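\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\RR{\mathbb{R}}\def\NN{\mathbb{N}}
\def\BBd{\mathbb{B}^d}\def\SSd{\mathbb{S}^{d-1}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}\def\cM{\mathcal{M}}\def\cZ{\mathcal{Z}}
\def\l{\lambda}\def\eps{\varepsilon}\def\sC{\mathsf{C}}\def\dint{\mathrm{d}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bfseries Sharp concentration and the exact range of moderate deviations for Poisson polytopes and polyhedra}
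\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convex hull of a Poisson point process in a smooth convex body in $\RR^d$ is studied. For its intrinsic volumes and face numbers, cumulant bounds of optimal growth are proved, the order of the logarithmic upper tail is determined, and the scales on which a Gaussian moderate deviation principle holds are characterized. For the intrinsic volumes and the vertex number these are all scales between the central limit theorem and the law of large numbers. For faces of positive dimension in $d\geq4$ the principle breaks down at an explicit threshold, because small cyclic polytopes appear on the boundary. The exact range is also obtained for spatial empirical measures and, by duality, for zero cells of Poisson hyperplane mosaics.

\medskip\noindent
{\bf Keywords}. Cluster expansion, concentration inequalities, cumulants, cyclic polytopes, moderate deviations, random polytopes, zero cells.\\
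{\bf MSC}. Primary 60F10, 60D05; Secondary 52A22.
\end{abstract}

\section{Introduction}

The typical behaviour of the convex hull of many random points in a smooth convex body is well understood. Its study began with R\'enyi and Sulanke \cite{RS}. Central limit theorems in all dimensions are due to Reitzner \cite{Rei} and Vu \cite{VuCLT}, variance asymptotics in the ball to Calka, Schreiber and Yukich \cite{CSY}, and Berry--Esseen bounds without logarithmic losses to Lachi\`eze-Rey, Schulte and Yukich \cite{LSY}.

For rare events the picture is less complete. Vu \cite{Vu,VuCLT} proved sub-Gaussian tail bounds in a restricted range. In the ball, Schreiber \cite{Sch} and Calka and Schreiber \cite{CS06} estimated deviation probabilities of the mean width and the vertex number. Grote and Th\"ale \cite{GT}, building on \cite{ERS}, bounded the cumulants of a large class of functionals in the ball. They deduced concentration inequalities, estimates for the relative error in the central limit theorem, and moderate deviation principles on a part of the natural range of scales. Later concentration bounds \cite{GST} apply to very general distributions, but for the volume they do not reach the scale of the standard deviation. Precise results are known for the vertex number of a planar random convex chain, which is exactly solvable \cite{GuT,BT}.

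Three questions are raised in \cite[Section 3]{GT}. What is the true growth of the cumulants? Does the moderate deviation principle hold on the full range? Can the ball be replaced by other smooth bodies? We answer all three. (Numbers and exponents quoted from \cite{GT} refer to its arXiv version of August 2015.)

\medskip

Let $K\subset\RR^d$, $d\geq2$, be a convex body whose boundary is of class $C^2$ with positive Gaussian curvature. Let $\Pi_\l$ be the convex hull of a Poisson point process of large intensity $\l$ in $K$, and put
$$N:=\l^{\frac{d-1}{d+1}}.$$
This is the order of both the mean and the variance of the number $f_j(\Pi_\l)$ of $j$-dimensional faces. In this introduction we discuss only these numbers. Constants $c,C\in(0,\infty)$ here depend only on $K$.

\begin{theorem}\label{thm:I1}
For all $t\geq\sqrt N$,
$$e^{-Ct\log(1+t/N)}\leq\PP\big(|f_0(\Pi_\l)-\EE f_0(\Pi_\l)|\geq t\big)\leq2e^{-ct\log(1+t/N)}.$$
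\end{theorem}

Thus a deviation by a fixed proportion of the mean has probability between $e^{-CN}$ and $e^{-cN}$. For this event Vu's inequality gives the upper bound $\exp(-cN^{(d+1)/(3d+5)})$, and \cite[Theorem 1.1]{GT} gives $\exp(-cN^{1/(d+4)})$.

The second result concerns the relative error in the central limit theorem. We write $\Phi$ for the standard Gaussian distribution function.

\begin{theorem}\label{thm:I2}
For $0\leq y\leq c\sqrt N$ and either sign,
$$\Bigg|\log\frac{\PP\big(\pm(f_0(\Pi_\l)-\EE f_0(\Pi_\l))\geq y\sqrt{\var f_0(\Pi_\l)}\big)}{1-\Phi(y)}\Bigg|\leq C\,\frac{1+y^3}{\sqrt N}.$$
\end{theorem}

This is the form of Cram\'er's theorem for $N$ independent summands. In \cite[Theorem 1.2]{GT} both occurrences of $\sqrt N$ are replaced by $N^{1/(4d+14)}$. For bounded $y$ we recover the rate of \cite{LSY}.

One might now expect a full-range moderate deviation principle for every face number. This is false.

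\begin{theorem}\label{thm:I3}
Let $j\in\{0,\ldots,d-1\}$ and $m:=\min\{j+1,\lfloor d/2\rfloor\}$. Suppose that $a_\l\to\infty$ and $a_\l=o(\sqrt N)$, and consider
$$\frac{f_j(\Pi_\l)-\EE f_j(\Pi_\l)}{a_\l\sqrt{\var f_j(\Pi_\l)}}.$$
If $m=1$, these variables satisfy a moderate deviation principle with speed $a_\l^2$ and rate function $y^2/2$. If $m\geq2$, they do so if and only if
$$a_\l=o\Big(N^{\frac1{4m-2}}(\log N)^{\frac m{2m-1}}\Big).$$
\end{theorem}

The general statements also cover the volume, all intrinsic volumes and, in the ball, the Voronoi flower. For these the range is again full. They allow test functions and non-constant intensities, and therefore apply to the Poisson polyhedra considered in \cite{GT}.

\medskip

We comment on the method. The approach of \cite{ERS,GT} uses the decay of correlations across one cut of a $k$-point configuration, and loses powers of $k!$. We instead write the Laplace transform as the partition function of a polymer model in the sense of Gruber and Kunz \cite{GK}, and control it by the classical induction on the volume, see Dobrushin \cite{Dob}. The geometric reason for convergence is that a hole of rescaled width $R$ affects about $R^{d-1}$ boundary cells but has probability $e^{-cR^{d+1}}$. A stopping rule and a Vitali covering turn this into a deterministic inequality. Theorem \ref{thm:I2} then follows by Cram\'er's change of measure. For the lower bounds we plant a cyclic polytope inside the local configuration that Reitzner \cite{Rei} used to bound variances. The resulting threshold is analogous to that of Nagaev \cite{Nag} for sums with stretched exponential tails. We determine logarithmic tails only up to constant factors, and no large deviation principle is claimed.

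Section \ref{sec:frame} fixes the framework and Section \ref{sec:main} states the main results. Section \ref{sec:poly} treats Poisson polyhedra. The proofs of the main results are in Section \ref{sec:proofs}.

\section{Framework and background}\label{sec:frame}

\subsection{Basic notions and notation}

\paragraph{The model.} Let $K$ be as above, with the origin in its interior. Let $g:K\to(0,\infty)$ be measurable and bounded away from $0$ and $\infty$. From now on $\eta=\eta_\l$ is a Poisson point process on $K$ with intensity measure $\l g(x)\,\dint x$, and $\Pi_\l:=[\eta]$, where $[\,\cdot\,]$ is the convex hull. Almost surely $\eta$ is in general position and lies in the interior of $K$. We call $\eta$ \emph{degenerate} if $0$ is not an interior point of $\Pi_\l$. Put $\eps:=\l^{-1/(d+1)}$, so that $N=\eps^{-(d-1)}$.

Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $K$, $g$ and the functional, and, in statements about admissible test functions $f$ (Section \ref{sec:main}), on $f$. We always assume that $\l$ exceeds such a constant. We write $a\asymp b$ if $cb\leq a\leq Cb$.

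\paragraph{Caps.} Let $\|\cdot\|_K$ be the gauge function of $K$ and $\pi(x):=x/\|x\|_K$. For $p\in\partial K$ let $\ell_p$ be the linear form with $\ell_p(p)=\max_K\ell_p=1$. Blaschke's rolling theorems and the smoothness of the Gauss map \cite{Schn} give, for $p,q\in\partial K$ and $x\in K$,
\begin{equation}\label{eq:geo}
c\|x-p\|^2\leq1-\ell_p(x),\qquad1-\ell_p(q)\leq C\|p-q\|^2,\qquad\|\ell_p-\ell_q\|\leq C\|p-q\|.
\end{equation}
For $0<h<1$, the \emph{cap} $\sC(p,h):=\{x\in K:\ell_p(x)\geq1-h\}$ of height $h$ has diameter at most $C\sqrt h$ and volume $\asymp h^{(d+1)/2}$. If it contains $x$, then it contains $\pi(x)$, and $\|x\|_K\geq1-h$. The cap is \emph{free} if $\ell_p\leq1-h$ on $\eta$. A free cap may have points of $\eta$ on its base.

\paragraph{Faces.} We write $\cF_j(P)$ for the set of $j$-faces of a polytope $P$. For a face $F$ of $\Pi_\l$, $\tp(F)$ is its almost surely unique vertex of largest gauge. The cyclic polytope, spanned by $n>d$ points of the curve $(s,s^2,\ldots,s^d)$, has $\asymp n^{\min\{j+1,\lfloor d/2\rfloor\}}$ faces of dimension $j$. By the Upper Bound Theorem \cite{McM}, no $d$-polytope with $n$ vertices has more.

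\paragraph{Moderate deviations.} By a moderate deviation principle (MDP) we mean a large deviation principle in the sense of \cite{DZ} with the stated speed and rate function, as $\l\to\infty$.

\subsection{The key geometric functionals}

Each functional $\xi$ is described by a random measure $\mu_\l^\xi$ on $K$ and has an exponent $m$. The \emph{face functionals} are given, for $j\in\{0,\ldots,d-1\}$, by
$$\mu_\l^\xi:=\sum_{F\in\cF_j(\Pi_\l)}\delta_{\tp(F)},\qquad m:=\min\{j+1,\lfloor d/2\rfloor\}.$$

For $j\in\{1,\ldots,d\}$ let $\vartheta$ be the motion invariant measure on $(d-j)$-dimensional flats, normalized so that the flats meeting a compact convex set have measure equal to its $j$th intrinsic volume $V_j$. For $j=d$ this is Lebesgue measure. If $K$ is the unit ball $\BBd$, we also allow $\vartheta$ to be the image of Lebesgue measure under $y\mapsto y+y^\perp$.

For a flat $E\not\ni0$ let $x(E)$ be its point of smallest gauge, and write $x(E)=sq$ with $q\in\partial K$. Since $E$ touches $sK$ at $x(E)$,
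\begin{equation}\label{eq:tangent}
E\subset\{\ell_q=s\}.
\end{equation}
By Lemma \ref{lem:app} (or by polar coordinates, with $j=d$, for the last choice of $\vartheta$),
\begin{equation}\label{eq:dens}
\text{the image of $\vartheta$ under $E\mapsto(q,s)$ has density $\asymp s^{j-1}$ on $\partial K\times(0,1]$}
\end{equation}
with respect to $\cH^{d-1}(\dint q)\,\dint s$, where $\cH^{d-1}$ is Hausdorff measure. The \emph{metric functionals} are given, for non-degenerate $\eta$, by
$$\mu_\l^\xi:=\l\int{\bf1}(E\cap K\neq\emptyset,\ E\cap\Pi_\l=\emptyset)\,\delta_{\tp(F_E)}\,\vartheta(\dint E),\qquad m:=1.$$
Here $F_E$ is the facet of $\Pi_\l$ met by the segment $[0,x(E)]$, which is unique for almost all $E$. The total mass is $\l(V_j(K)-V_j(\Pi_\l))$, or $\l$ times the volume of $\BBd$ missed by the Voronoi flower. For degenerate $\eta$ we allow $\mu_\l^\xi$ to be any measure determined by $\eta$ of mass at most $C\l$, so that every natural convention is covered.

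For $K=\BBd$ and $g\equiv1$ these are the empirical measures of \cite{GT}, including the scaling factor $\l^{e[\xi]}$ used there.

\section{Main results for Poisson polytopes}\label{sec:main}

Fix a key functional $\xi$ and a bounded measurable $f:K\to\RR$, and put
$$H=H[f]:=\int f\,\dint\mu_\l^\xi,\qquad\bar H:=H-\EE H.$$
The tails of $H$ are governed by
$$J(t):=\begin{cases}\min\{t^2/N,\,t\}&:\xi\text{ is a metric functional}\\
t\log(1+t/N)&:\xi\text{ is a face functional and }m=1\\
\min\{t^2/N,\,t^{1/m}\log(1+t)\}&:m\geq2.\end{cases}$$

\begin{theorem}\label{thm:conc}
Let $\|f\|_\infty\leq1$.
\begin{itemize}
\item[(i)] For all $t\geq0$, $\PP(|\bar H|\geq t)\leq2e^{-cJ(t)}$.
\item[(ii)] If $f\geq0$, then $\PP(\bar H\leq-t)\leq e^{-ct^2/N}$ for all $t\geq0$.
\item[(iii)] If $f\equiv1$, then $\PP(\bar H\geq t)\geq e^{-CJ(t)}$ for all $t\geq\sqrt N$, provided in the metric case that $t\leq c\l$.
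\end{itemize}
\end{theorem}

The last restriction is needed because $H\leq C\l$ for metric functionals.

We call $f$ \emph{admissible} if it is continuous and not identically zero on $\partial K$. In this case we put $X:=\bar H/\sqrt{\var H}$. The critical scale is
$$\Theta:=\begin{cases}\sqrt N&:m=1\\N^{\frac1{4m-2}}(\log N)^{\frac m{2m-1}}&:m\geq2.\end{cases}$$
Note that $J(t)\asymp t^2/N$ for $t\leq\Theta\sqrt N$. For $m\geq2$ the two terms in $J(t)$ are comparable at $t=\Theta\sqrt N$.

\begin{theorem}\label{thm:cramer}
Let $f$ be admissible. Then $\var H\asymp N$ and, for $0\leq y\leq c\,\Theta$ and either sign,
\begin{equation}\label{eq:cramer}
\bigg|\log\frac{\PP(\pm X\geq y)}{1-\Phi(y)}\bigg|\leq C\,\frac{1+y^3}{\sqrt N}.
\end{equation}
If $f\geq0$, the estimate for $-X$ holds for all $0\leq y\leq c\sqrt N$.
\end{theorem}

\begin{theorem}\label{thm:mdp}
Let $f$ be admissible, $a_\l\to\infty$ and $a_\l=o(\sqrt N)$. Then $X/a_\l$ satisfies an MDP on $\RR$ with speed $a_\l^2$ and rate function $y^2/2$ if and only if $a_\l=o(\Theta)$.
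\end{theorem}

Theorems \ref{thm:I1}--\ref{thm:I3} are special cases. For the level of measures let $K=\BBd$ and $g\equiv1$. By \cite[Theorem 7.1]{CSY}, in the form recalled in \cite[Section 3]{GT}, there is $\sigma_\infty\in(0,\infty)$ such that, for continuous $f$,
\begin{equation}\label{eq:CSY}
\lim_{\l\to\infty}N^{-1}\var H[f]=\sigma_\infty^2\int_{\SSd}f^2\,\dint\cH^{d-1}.
\end{equation}
Let $\cM(\BBd)$ be the space of finite signed measures on $\BBd$, with the weak topology and the cylinder $\sigma$-field.

\begin{theorem}\label{thm:meas}
Let $K=\BBd$, $g\equiv1$, $a_\l\to\infty$ and $a_\l=o(\Theta)$. Then $(\mu_\l^\xi-\EE\mu_\l^\xi)/(a_\l\sigma_\infty\sqrt N)$ satisfies an MDP on $\cM(\BBd)$ with speed $a_\l^2$. The rate function equals $\frac12\int_{\SSd}\varrho^2\,\dint\cH^{d-1}$ at measures with a density $\varrho$ with respect to $\cH^{d-1}$ on $\SSd$, and is infinite elsewhere.
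\end{theorem}

\begin{remark}
Theorem \ref{thm:conc}(i) also holds for $n$ independent points with probability density $g$, with $\l=n$. This includes the model of \cite{Vu}. Indeed, let $H'$ be the functional of such a sample. The part of the sample outside $\frac12K$ has, with respect to the corresponding part of $\eta$, the likelihood ratio
$$\PP(|\eta\cap\tfrac12K|=n-k)/\PP(|\eta|=n)\leq C,$$
where $k$ is its number of points. Its convex hull contains a neighbourhood of $\frac12K$ with probability at least $1-Ce^{-cn}$, since it suffices that finitely many fixed balls are hit. So $\PP(|H'-\EE H|\geq t)\leq Ce^{-cJ(t)}$ if $J(t)\leq n$. If $J(t)>n$, the same follows by conditioning on $|\eta|=n$, which costs a factor $C\sqrt n$. Integration gives $|\EE H'-\EE H|\leq C\sqrt N$, and the claim follows after a change of constants.
\end{remark}

\section{Applications to Poisson polyhedra}\label{sec:poly}

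Fix $\alpha\geq1$. Let $\zeta_\l$ be a Poisson point process on $\RR^d\setminus\BBd$ with intensity function $\l\|x\|^{\alpha-d}$, and define the zero cell
$$Z_\l:=\{z\in\RR^d:\langle z,x\rangle\leq\|x\|^2/2\text{ for all }x\in\zeta_\l\}.$$
For $\alpha=d$ and $\l=(2r)^d$ this is, up to scaling, the typical Poisson--Voronoi cell conditioned to contain the ball of radius $r$ about its nucleus.

\begin{theorem}
Let $j\in\{0,\ldots,d-1\}$ and define $\Theta$ with $m=\min\{d-j,\lfloor d/2\rfloor\}$. Then $\var f_j(Z_\l)\asymp N$, and the standardization $X$ of $f_j(Z_\l)$ satisfies \eqref{eq:cramer} for $0\leq y\leq c\,\Theta$. If $a_\l\to\infty$ and $a_\l=o(\sqrt N)$, then $X/a_\l$ satisfies an MDP with speed $a_\l^2$ and rate function $y^2/2$ if and only if $a_\l=o(\Theta)$.
\end{theorem}

\begin{proof}
We use the duality of \cite{CS05}, as in \cite{GT}. The inversion $x\mapsto x/\|x\|^2$ maps $\zeta_\l$ to a Poisson process $\zeta'$ in $\BBd$ with intensity function $\l\|y\|^{-\alpha-d}$, and $2Z_\l$ is the polar body of $[\zeta']$. Hence $f_j(Z_\l)=f_{d-1-j}([\zeta'])$.

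Let $k_*$ be the least $k\geq1$ such that the convex hull of $\zeta'\setminus2^{-k}\BBd$ contains $2^{-k}\BBd$. By scaling, $\PP(k_*>k)\leq C\exp(-c\l2^{\alpha k})$ for $k\geq1$. All vertices lie in $\zeta'\setminus2^{-k_*}\BBd$, and $|\zeta'\setminus2^{-k}\BBd|$ is Poisson with mean at most $C\l2^{\alpha k}$. The Cauchy--Schwarz inequality therefore gives $\EE f_j(Z_\l)^4\leq\l^C$.

Take $g(y):=\max\{\|y\|,1/2\}^{-\alpha-d}$, let $\eta$ agree with $\zeta'$ outside $\frac12\BBd$, and put $H:=f_{d-1-j}(\Pi_\l)$. Then $H=f_j(Z_\l)$ if $k_*=1$, so that
$$\PP(H\neq f_j(Z_\l))+\|H-f_j(Z_\l)\|_2\leq e^{-c\l}.$$
Since $\Theta^2\leq N=o(\l)$, Theorem \ref{thm:cramer} and Lemma \ref{lem:transfer} below give the first assertions. After division by $a_\l$ the two standardized variables are exponentially equivalent at speed $a_\l^2$. So Theorem \ref{thm:mdp} and \cite[Theorem 4.2.13]{DZ} give the last one.
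\end{proof}

\section{Proofs of the main results for Poisson polytopes}\label{sec:proofs}

By homogeneity we assume throughout that $\|f\|_\infty\leq1$.

\subsection{Preparations}

Equip $\partial K$ with its geodesic distance $d_K$, which is comparable to the Euclidean one. Let $I\subset\partial K$ be a maximal $\eps$-separated set, and let $(\Gamma_i)_{i\in I}$ be its Voronoi partition of $\partial K$. Then $\cH^{d-1}(\Gamma_i)\asymp\eps^{d-1}$ and $|I|\asymp N$. The restrictions of $\eta$ to the sectors $Q_i:=\{x\in K\setminus\{0\}:\pi(x)\in\Gamma_i\}$ are independent. For $U\subset I$ and $r\geq1$ put
$$Q(U):=\bigcup_{l\in U}Q_l,\qquad B(i,r):=\{l\in I:d_K(i,l)\leq\kappa r\eps\}.$$
We choose the constant $\kappa$ so large that $B(i,r)=I$ for $r\eps\geq1$, and that
\begin{equation}\label{eq:kappa}
\text{every cap of height at most $(r\eps)^2$ that meets $\Gamma_i$ lies in $Q(B(i,r))$.}
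\end{equation}
We have $|B(i,r)|\leq Cr^{d-1}$. Join two points of $I$ if their distance is at most $3\eps$. This graph has bounded degrees. Each $B(i,r)$ is connected in it, because every $l\neq i$ has a neighbour closer to $i$: follow a shortest path for length $2\eps$ and move to the nearest point of $I$.

The \emph{depth} of $x\in K$ is $\eps^{-2}(1-\|x\|_K)$. Let $D_l$ be the least depth of a point of $\eta\cap Q_l$, with $D_l:=\eps^{-2}$ if there is none. Let $n_l(r)$ be the largest number of points in convex position among the points of $\eta\cap Q_l$ of depth at most $r^2$. With a large constant $C_1$ and $0\log0:=0$, define the costs
$$W_l:=1+D_l+\sup_{r\in\NN}\big(n_l(r)\log n_l(r)-C_1r^2\big)_+,\qquad T(U):=\sum_{l\in U}W_l.$$

\begin{lemma}\label{lem:cost}
There are constants $\tau,M>0$ such that $\EE e^{\tau T(U)}\leq M^{|U|}$ for all $U\subset I$.
\end{lemma}

\begin{proof}
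The $W_l$ are independent, so it suffices to treat one of them. The depths in $Q_l$ form a Poisson process on $[0,\eps^{-2})$ with intensity function $\asymp(1-\eps^2t)^{d-1}$. Hence $\PP(D_l\geq t)\leq e^{-ct}$.

Next, $n$ independent uniform points in a cube are in convex position with probability at most $(Cn^{-1/d})^n$ (the sharp order is due to B\'ar\'any \cite{Bar}). To see this, divide the cube into $k^d$ subcubes, where $k=\lceil n^{1/d}\rceil$. The boundary of a convex subset meets at most $Ck^{d-1}$ of them. A union bound over all such families of subcubes gives $2^{k^d}(C/k)^n\leq(Cn^{-1/d})^n$.

By \eqref{eq:geo}, a point $x\in Q_l$ of depth at most $r^2$ satisfies $0\leq1-\ell_l(x)\leq Cr^2\eps^2$ and $\|x-\ell_l(x)l\|\leq C\eps$. So these points lie in a parallelepiped of volume $Cr^2/\l$. Affine invariance and the Mecke formula yield
\begin{equation}\label{eq:convpos}
\PP(n_l(r)\geq n)\leq\frac{(Cr^2)^n}{n!}\,n^{-n/d}.
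\end{equation}
Thus $\EE\exp(\frac1dn_l(r)\log n_l(r))\leq e^{Cr^2}$. If $C_1$ is large, summation over $r$ shows that the supremum in $W_l$ has a bounded exponential moment of order $1/d$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:hole}
There is $c_0>0$ with the following property. If $r\in\NN$ and a free cap of height at least $(r\eps)^2$ meets $\Gamma_i$, then $T(B(i,r))\geq c_0r^{d+1}$.
\end{lemma}

\begin{proof}
Since $W_l\geq1$, we may assume that $r$ is large. Let $\sC(p',h)$ be the cap and let $q\in\Gamma_i$ belong to it. For $t\in[0,1]$ the affine function
$$(1-t)(\ell_{p'}-1+h)+t(\ell_q-1)$$
is non-positive on $\eta$, negative at $0$ and non-negative at $q$. It therefore cuts off a free cap containing $q$, whose height varies continuously from $h$ to $0$. So some free cap $\sC(p,(r\eps)^2)$ meets $\Gamma_i$.

By \eqref{eq:geo}, there are at least $cr^{d-1}$ cells $\Gamma_l$ on which $\ell_p\geq1-(r\eps)^2/2$. Their indices lie in $B(i,r)$ by \eqref{eq:kappa}. A point $x$ of depth at most $r^2/2$ in one of these sectors has $\ell_p(x)\geq(1-(r\eps)^2/2)^2>1-(r\eps)^2$, so $x\notin\eta$. Hence $D_l\geq r^2/2$ for all these $l$.
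\end{proof}

We now define the stopping radii and their supports by
$$R_i:=\min\{r\in\NN:T(B(i,3r))<c_0r^{d+1}\},\qquad S_i:=B(i,3R_i),\qquad S_A:=\bigcup_{i\in A}S_i.$$
The radii are finite because $T(I)<\infty$. We have
\begin{equation}\label{eq:twosided}
cR_i^{d+1}\leq T(B(i,R_i))\leq T(S_i)<c_0R_i^{d+1}.
\end{equation}
The first inequality uses minimality at $r=\lfloor R_i/3\rfloor$, or $W_i\geq1$ if $R_i<3$. Lemma \ref{lem:cost} and Markov's inequality give, for $r\in\NN$,
\begin{equation}\label{eq:Rtail}
\PP(R_i>r)\leq M^{|B(i,3r)|}e^{-\tau c_0r^{d+1}}\leq Ce^{-cr^{d+1}}.
\end{equation}
Let $\cC_i$ be the family of free caps meeting $\Gamma_i$. By Lemma \ref{lem:hole} and \eqref{eq:kappa},
\begin{equation}\label{eq:small}
\text{all caps in $\cC_i$ have height less than $(R_i\eps)^2$ and lie in $Q(B(i,R_i))$.}
\end{equation}
If $\eta$ is degenerate, there is $p$ such that all caps $\sC(p,h)$ are free. Then $R_i\eps\geq1$ for some $i$. We denote the first such index, in a fixed order, by $i_*$. Note that $S_{i_*}=I$.

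We split $H$ into local terms $H_i$. Say that a face is \emph{seen from $i$} if it equals $[\eta\cap\sC]$ for some $\sC\in\cC_i$.
\begin{itemize}
\item For a face functional, $H_i$ is the sum of $f(\tp(F))$ over the $j$-faces $F$ seen from $i$ with $\tp(F)\in Q_i$.
\item For a metric functional, consider the flats $E$ such that $x(E)\in Q_i$, that $\ell_p>1-h$ on $E$ for some $\sC(p,h)\in\cC_i$, and that exactly one facet $F$ seen from $i$ meets $[0,x(E)]$. Then $H_i$ is the $\vartheta$-integral of $\l f(\tp(F))$ over these flats.
\end{itemize}
If $\eta$ is non-degenerate, then $H=\sum_iH_i$. Indeed, every face is then cut out by a free cap, and every flat that meets $K$ and misses $\Pi_\l$ lies beyond the base of a free cap. The free cap of $F_E$ contains $x(E)$, and a cap that meets $Q_i$ also meets $\Gamma_i$.

If $\eta$ is degenerate, we add $H-\sum_iH_i$ to $H_{i_*}$. Now $H=\sum_iH_i$ always. For a face functional every face is counted in exactly one $H_i$, so $H_i\geq0$ if $f\geq0$. The definition of $R_i$ and \eqref{eq:small} show that, for each $S\subset I$,
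\begin{equation}\label{eq:local}
\text{the event $\{S_i=S\}$, and $R_i$ and $H_i$ on this event, depend only on $\eta\cap Q(S)$.}
\end{equation}

For $u\geq1$ put
$$\Psi(u):=\begin{cases}u&:m=1\\(u/\log(1+u))^m&:m\geq2.\end{cases}$$
We have $\Psi(\Theta^2)\asymp\Theta\sqrt N$. Moreover,
\begin{equation}\label{eq:Psi}
\Psi(u)\leq C\Psi(k)\,u/k\quad\text{if }1\leq u\leq k,\qquad\Psi(u)\leq\Psi(k)(u/k)^m\quad\text{if }1\leq k\leq u.
\end{equation}
The following pathwise estimate contains all the geometry needed for the upper bounds.

\begin{lemma}\label{lem:key}
Almost surely, every $A\subset I$ has a subset $A'$ such that
\begin{equation}\label{eq:key1}
\sum_{a\in A'}R_a^{d+1}\leq C\,T(S_A)\qquad\text{and}\qquad\sum_{i\in A}|H_i|\leq C\sum_{a\in A'}\Psi(R_a^{d+1}).
\end{equation}
For each $\delta>0$ there is a constant $C_\delta$ such that, for all $A\subset I$,
\begin{equation}\label{eq:key2}
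|S_A|+\sum_{i\in A}\log(1+|H_i|)\leq C_\delta|A|+\delta\,T(S_A).
\end{equation}
Finally, $f_0(\Pi_\l)\log(f_0(\Pi_\l)/|I|)\leq C\,T(I)$.
\end{lemma}

\begin{proof}
Run through $A$ in order of decreasing $R_i$. Select $i$ if $B(i,R_i)$ is disjoint from the balls selected before, and let $A'$ be the set of selected indices. Disjointness and \eqref{eq:twosided} give the first inequality in \eqref{eq:key1}. We can partition $A$ into groups $A_a$, $a\in A'$, such that for $i\in A_a$ we have $R_i\leq R_a$ and $B(i,R_i)$ meets $B(a,R_a)$. Then
$$B(i,R_i)\subset S_a,\qquad S_i\subset B(a,5R_a),\qquad|A_a|\leq CR_a^{d-1}.$$
Fix $a$ and write $R=R_a$. We claim that
\begin{equation}\label{eq:group}
\sum_{i\in A_a}|H_i|\leq C\Psi(R^{d+1}).
\end{equation}

Let $\xi$ be metric. By \eqref{eq:dens} and \eqref{eq:small}, before the correction at $i_*$ we have
$$|H_i|\leq C\l\eps^{d-1}\min\{(R_i\eps)^2,1\}=C\min\{R_i^2,\eps^{-2}\}.$$
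These terms contribute at most $CR^{d+1}$. The correction has modulus at most $C\l$, and $\l\leq R^{d+1}$ if $i_*\in A_a$.

Let $\xi$ be a face functional. By \eqref{eq:small}, the faces counted in the group have all their vertices in $Q(S_a)$, at depth at most $R^2$. This is trivially true also if $i_*\in A_a$. Distinguishing the cases $n_l(R)\leq R$ and $n_l(R)\geq R+1$, and using \eqref{eq:twosided}, we see that the number of such vertices is at most
$$\sum_{l\in S_a}n_l(R)\leq R|S_a|+\frac{T(S_a)+C_1R^2|S_a|}{\log(1+R)}\leq\frac{CR^{d+1}}{\log(1+R)}.$$
The faces in question are faces of the convex hull of these vertices. The Upper Bound Theorem now gives \eqref{eq:group}, and \eqref{eq:key1} follows.

By \eqref{eq:group}, the group $A_a$ contributes at most $CR_a^{d-1}\log(1+R_a)\leq CR_a^d$ to the left side of \eqref{eq:key2}. Since $R^d\leq\beta^{-d}+\beta R^{d+1}$ for every $\beta>0$, \eqref{eq:key2} follows from the first part of \eqref{eq:key1}.

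For the last claim take $A=I$ and put $\rho_l:=\max\{R_i:l\in S_i\}$. Then
$$\sum_{l\in I}\rho_l^2\leq\sum_{a\in A'}|B(a,5R_a)|R_a^2\leq C\,T(I).$$
Every vertex in $Q_l$ has depth at most $\rho_l^2$. This follows from \eqref{eq:small} if $\eta$ is non-degenerate, and from $\rho_l\eps\geq1$ otherwise. So the numbers $k_l$ of vertices in $Q_l$ satisfy $\sum_lk_l\log k_l\leq T(I)+C_1\sum_l\rho_l^2\leq C\,T(I)$. Jensen's inequality completes the proof.
\end{proof}

\subsection{Cumulant estimates}

We write $\cum_k$ for the $k$th cumulant. This subsection proves two propositions.

\begin{proposition}\label{prop:cum}
For all $k\geq1$ one has $|\cum_k(H)|\leq N\,(C\Psi(k))^k$.
\end{proposition}

In particular, $|\EE H|\leq CN$ and $\var H\leq CN$. The factor $(k!)^{d+w[\xi]+4}$ of \cite[Proposition 5.1]{GT}, where $w[\xi]$ is $2$ or $j$, is thus replaced by $k!$ if $m=1$ and by $(k!)^m(\log(1+k))^{-mk}$ if $m\geq2$.

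For $u\in[1,\infty]$ put $H_i^u:=H_i{\bf1}(R_i^{d+1}\leq u)$ and $H^u:=\sum_iH_i^u$, so that $H^\infty=H$.

\begin{proposition}\label{prop:laplace}
There is $c_1>0$ such that for complex $z$ with $|z|\leq c_1$ one has $\EE[(1+|H^u|^3)|e^{zH^u}|]<\infty$,
$$\EE e^{zH^u}\neq0\qquad\text{and}\qquad\Big|\frac{\dint^3}{\dint z^3}\log\EE e^{zH^u}\Big|\leq CN$$
in each of the following cases:
\begin{itemize}
\item[(a)] $m=1$ and $u=\infty$;
\item[(b)] $u<\infty$ and $|\re z|\leq c_1u/\Psi(u)$;
\item[(c)] $\xi$ is a face functional, $f\geq0$, $u=\infty$ and $\re z\leq0$.
\end{itemize}
In case (c), derivatives are taken within the closed half-plane.
\end{proposition}

Since $H$ need not have exponential moments, we work with formal power series in a variable $w$, modulo $w^{k+1}$. For $r>0$ the norm
$$\Big\|\sum_nb_nw^n\Big\|_{k,r}:=\sum_{n=0}^k|b_n|r^n$$
is submultiplicative. Expectations are taken coefficientwise.

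\begin{lemma}\label{lem:polymer}
There is a constant $\theta\in(0,1)$ with the following property. Let $k\geq1$, $r>0$, $u\in[1,\infty]$ and $z\in\mathbb C$, and put $\gamma_i:=e^{(z+w)H_i^u}-1$. Suppose that almost surely
\begin{equation}\label{eq:hyp}
\Big\|\prod_{i\in A}\gamma_i\Big\|_{k,r}\leq\theta^{|A|}e^{\tau T(S_A)/2}\qquad\text{for all non-empty }A\subset I.
\end{equation}
Then $\EE e^{(z+w)H^u}$ is defined modulo $w^{k+1}$ and has non-zero constant term. The coefficient of $w^k$ in its logarithm has modulus at most $|I|r^{-k}$.
\end{lemma}

\begin{proof}
Call a non-empty set $A\subset I$ \emph{linked} if the intersection graph of $(S_i)_{i\in A}$ is connected. For non-empty $U\subset I$ put
$$G_U:=\sum_{A\subset U}{\bf1}(A\text{ is linked},\ S_A=U)\prod_{i\in A}\gamma_i.$$
This vanishes unless $U$ is connected. By \eqref{eq:local} it depends only on $\eta\cap Q(U)$. Splitting each $A$ into its linked components gives
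\begin{equation}\label{eq:expand}
e^{(z+w)H^u}=\sum_{A\subset I}\prod_{i\in A}\gamma_i=\sum_{\mathcal U}\prod_{U\in\mathcal U}G_U,
\end{equation}
where $\mathcal U$ runs over all families of pairwise disjoint non-empty subsets of $I$.

Since the degrees are bounded, at most $C_2^n$ connected sets of size $n$ contain a given point. Choose $b>0$ with $4MC_2e^{-b}\leq1/2$. By \eqref{eq:key2} there is $\theta\in(0,1)$ with $\theta^{|A|}\leq\exp(-b|S_A|+\tau T(S_A)/2)$ for all $A$. Then \eqref{eq:hyp} and Lemma \ref{lem:cost} give $\EE\|G_U\|_{k,r}\leq(2Me^{-b})^{|U|}$. Let $a_U(w)$ be the polynomial of degree at most $k$ that represents $\EE G_U$. It follows that
\begin{equation}\label{eq:KP}
\sum_{U\ni i}2^{|U|}|a_U(w)|\leq1\qquad\text{for }i\in I\text{ and complex }|w|\leq r.
\end{equation}

For $\Lambda\subset I$ let $\cZ_\Lambda(w)$ be the sum of $\prod_{U\in\mathcal U}a_U(w)$ over the families $\mathcal U$ of disjoint non-empty subsets of $\Lambda$. By \eqref{eq:expand} and independence, the polynomial $\cZ_I$ equals $\EE e^{(z+w)H^u}$ modulo $w^{k+1}$. We have $\cZ_\emptyset=1$ and, for $i\in\Lambda$,
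$$\cZ_\Lambda=\cZ_{\Lambda\setminus\{i\}}+\sum_{i\in U\subset\Lambda}a_U\cZ_{\Lambda\setminus U}.$$
We claim that $\cZ_\Lambda\neq0$ and $|\cZ_\Lambda/\cZ_{\Lambda\setminus\{i\}}-1|\leq1/2$ for $|w|\leq r$. If this holds for all smaller sets, then $|\cZ_{\Lambda\setminus U}/\cZ_{\Lambda\setminus\{i\}}|\leq2^{|U|-1}$, and \eqref{eq:KP} gives it for $\Lambda$.

Hence $\cZ_I$ is a product of $|I|$ such ratios. It has a holomorphic logarithm of modulus at most $|I|\log2$ on $|w|\leq r$, and Cauchy's estimate completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cum}]
We verify \eqref{eq:hyp} for $z=0$, $u=\infty$ and $r:=\theta\beta^mk/\Psi(k)$, where $\beta\in(0,1)$ is a small constant. Put $Y:=\sum_{i\in A}|H_i|$ and $y:=T(S_A)/k$. By \eqref{eq:key1} and \eqref{eq:Psi},
$$Y\leq C\Psi(k)(y+y^m).$$
The coefficient of $w^n$ in $\prod_{i\in A}(e^{wH_i}-1)$ vanishes for $n<|A|$ and has modulus at most $Y^n/n!$. Since $1/n!\leq\binom kn(e/k)^n$ for $n\leq k$, we obtain
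$$\theta^{-|A|}\Big\|\prod_{i\in A}\gamma_i\Big\|_{k,r}\leq\sum_{n=0}^k\frac{(rY/\theta)^n}{n!}\leq\big(1+C\beta^m(y+y^m)\big)^k\leq(1+C\beta y)^{mk}\leq e^{Cm\beta T(S_A)}.$$
So \eqref{eq:hyp} holds for small $\beta$. Lemma \ref{lem:polymer} yields $|\cum_k(H)|\leq k!\,|I|r^{-k}\leq N(C\Psi(k))^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:laplace}]
Take $k=3$ and $r=c_1\leq1$. For real $h$ and $|z|\leq c_1$ we have $|e^{zh}-1|\leq c_1|h|e^{(h\re z)_+}$, and hence
$$\|e^{(z+w)h}-1\|_{3,c_1}\leq c_1(1+|h|)^3e^{(h\re z)_+}.$$
By \eqref{eq:key2}, $\prod_{i\in A}(1+|H_i^u|)^3\leq C^{|A|}e^{\tau T(S_A)/4}$. Moreover,
$$\sum_{i\in A}(H_i^u\re z)_+\leq Cc_1T(S_A).$$
In case (a) this follows from \eqref{eq:key1}. In case (b), apply \eqref{eq:key1} to $\{i\in A:R_i^{d+1}\leq u\}$ and use \eqref{eq:Psi}. In case (c) the sum is zero. Thus \eqref{eq:hyp} holds if $c_1$ is small, and Lemma \ref{lem:polymer} applies.
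\end{proof}

\subsection{Lower bounds}

The following configuration is adapted from \cite{Rei}. For $p\in\partial K$ use the affine coordinates $(v,h)\in\ker\ell_p\times\RR$ given by $x=(1-\eps^2h)p+\eps v$. In these coordinates $\eta$ has intensity $\asymp1$. By \eqref{eq:geo} and the smoothness of the gauge, uniformly in $p$,
$$\{\|v\|\leq c,\ 1/2\leq h\leq3\}\subset K\subset\{\|v\|^2\leq Ch\}.$$
Let $z_0:=(0,1)$. Let $z_1,\ldots,z_d$ be the vertices of a small regular simplex in the hyperplane $\{h=2\}$, centred at $(0,2)$. Let $O_i$ be the ball of radius $\delta$ about $z_i$.

For $y=(v,h)\in K$ with $h\geq L$, the direction from a point of $O_0$ to $y$ is within $C/\sqrt L$ of the $h$-axis. So we can fix a small $\delta$ and a large $L$ such that, for all $x_i\in O_i$,
\begin{equation}\label{eq:cross}
\text{$[x_0,y]$ crosses the relative interior of $[x_1,\ldots,x_d]$ for all $y\in K\cap\{h\geq L\}$.}
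\end{equation}
Let $\cA_p$ be the event that $\eta':=\eta\setminus O_0$ has exactly one point $x_i$ in each of $O_1,\ldots,O_d$ and no other point in $\sC(p,L\eps^2)$. Then $\PP(\cA_p)\geq c$.

\begin{lemma}\label{lem:glue}
Suppose that $\cA_p$ occurs, that $P':=[\eta']$ has interior points, and that $\eta\cap O_0\neq\emptyset$. Put $F:=[x_1,\ldots,x_d]$ and $P'':=[F\cup(\eta\cap O_0)]$. Then $\Pi_\l=P'\cup P''$, and its proper faces are those of $P'$ and $P''$, except for $F$.
\end{lemma}

\begin{proof}
By \eqref{eq:cross}, $P'$ and $P''$ lie on opposite sides of their common facet $F$. Let $G\neq F$ be a facet of one of them, with an affine function $a$ that vanishes on $G$ and is positive inside that polytope. Then $a>0$ on the relative interior of $F$, and $G$ has a vertex $y\notin F$. The segment from $y$ to any vertex $y'\notin F$ of the other polytope crosses the relative interior of $F$. Hence $a(y')>0$, and $G$ is a facet of $\Pi_\l$. These facets make up the boundary of $P'\cup P''$, and the claim follows.
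\end{proof}

For a face functional we conclude that
\begin{equation}\label{eq:incr}
H(\eta)-H(\eta')=\sum_{G\in\cF_j(P''),\ G\not\subset F}f(\tp(G))-{\bf1}(j=d-1)f(\tp(F)).
\end{equation}
The next lemma is known in the main cases \cite{Rei,CSY}. We prove it to cover general $K$, $g$ and $f$.

\begin{lemma}\label{lem:var}
If $f$ is admissible, then $\var H\geq cN$.
\end{lemma}

\begin{proof}
After a change of sign, we can choose at least $cN$ points $p\in\partial K$ with $f(p)\geq c$ and with disjoint caps $\sC(p,L\eps^2)$. Let $Y_p$ be the restriction of $\eta$ to the set $O_0$ belonging to $p$, and let $\cG$ be the $\sigma$-field generated by all other points. Let $\Omega_1\in\cG$ be the event that the convex hull of these other points contains $(1-\eps)K$. It occurs if each sector has a point of depth in $(2,1/(2\eps)]$, so $\PP(\Omega_1)\to1$. On $\Omega_1$ all free caps have diameter $O(\sqrt\eps)$.

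We claim that on $\Omega_1\cap\cA_p$, whatever the other $Y_{p'}$ are, changing $Y_p$ from $\emptyset$ to a singleton $\{x_0\}$ changes $H$ by at least $c$, in a fixed direction. For a face functional, \eqref{eq:incr} shows that the change is $(\binom dj-{\bf1}(j=d-1))f(p)+o(1)\geq c$.

For a metric functional there are two effects. First, flats with $F_E=F$ that still miss the polytope receive a new weight. For these, $x(E)\in\sC(p,L\eps^2)$. So they have $\l\vartheta$-measure at most $C$, and their weights change by $o(1)$. Second, flats that now meet the polytope are lost. Their weights were $f(p)+o(1)$, since free caps are small. It remains to show that they have $\l\vartheta$-measure at least $c$.

Consider the points $y$ of the simplex $P''$ within distance $2\delta$ of $z_0$ in the $(v,h)$-coordinates. Their volume is at least $c/\l$. By \eqref{eq:dens}, the flats $E$ for which $x(E)$ is such a point $y$ have $\l\vartheta$-measure at least $c$. For $q=\pi(y)$ we have $\|\ell_q-\ell_p\|\leq C\delta\eps$, with $C$ independent of $\delta$. Hence, for $x\in K$ with $h_x\geq3/2$,
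$$\eps^{-2}\ell_q(x-y)\leq-\tfrac12(h_x-h_y)+C\delta\|v_x-v_y\|<0,$$
provided $\delta$ was chosen small. By \eqref{eq:tangent}, these flats miss $P'$. They meet $P''$, and the claim is proved.

Given $\cG$ the $Y_p$ are independent, and $|Y_p|$ takes each of the values $0$ and $1$ with probability at least $c$. By orthogonality,
$$\var(H\mid\cG)\geq\sum_p\var\big(\EE[H\mid\cG,Y_p]\bigm|\cG\big)\geq c\sum_p{\bf1}(\Omega_1\cap\cA_p).$$
Taking expectations completes the proof.
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $m\geq2$, and let $f$ be admissible with $f(p)>0$ for some $p\in\partial K$. Then
$$\PP(\bar H\geq t)\geq\exp(-Ct^{1/m}\log t)\qquad\text{for all }t\geq\sqrt N.$$
\end{lemma}

\begin{proof}
We have $\PP(\cA_p,\ \eta=\eta')\geq c$ and $\var H\leq CN$. By Chebyshev's inequality, the event that $\cA_p$ occurs, $[\eta']$ has interior points and $H(\eta')\geq\EE H-C\sqrt N$ has probability at least $c$. It depends only on $\eta'$. We condition on such an $\eta'$.

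Let $\chi$ be the affine image of the curve $(s,\ldots,s^d)$ with $\chi(0)=z_0$ and $\chi(i)=x_i$ for $i=1,\ldots,d$. In the $(v,h)$-coordinates this affine map and its inverse are uniformly bounded. So there is a constant $\beta\in(0,1/2)$ such that $\chi([0,\beta])$ lies within distance $\delta/2$ of $z_0$.

For $n\geq2$ consider $x_1,\ldots,x_d$ together with the $n$ points $\chi(\beta i/n)$, $i=1,\ldots,n$. By Vandermonde's formula, any $d+1$ of them span a simplex of volume at least $cn^{-d(d+1)/2}$. We can therefore surround the latter $n$ points by disjoint balls in $O_0$, of radius $cn^{-d(d+1)/2}$, within which they can be moved without changing any orientation.

With probability at least $e^{-Cn\log n}$, the set $\eta\cap O_0$ consists of exactly one point in each of these balls. Then $P''$ is combinatorially a cyclic polytope with $n+d$ vertices, and \eqref{eq:incr} gives
$$\bar H\geq cn^m-C-C\sqrt N.$$
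It remains to choose $n=\lceil Ct^{1/m}\rceil$.
\end{proof}

\subsection{Proof of the theorems}

The first lemma is Cram\'er's classical argument, see \cite[Chapter XVI]{Fel}.

\begin{lemma}\label{lem:tilt}
Let $X$ have mean $0$ and variance $1$, let $0<b\leq\Delta$, and suppose that $\EE[|X|^3e^{sX}]<\infty$ for $s\in[0,b]$. Suppose that for $0\leq\re z\leq b$ and $|\im z|\leq\Delta$ one has $\EE e^{zX}\neq0$ and $|\varphi'''(z)|\leq1/\Delta$, where $\varphi(z):=\log\EE e^{zX}$. Then, with absolute constants, for $\Delta\geq C$ and $0\leq y\leq cb$,
$$\bigg|\log\frac{\PP(X\geq y)}{1-\Phi(y)}\bigg|\leq C\,\frac{1+y^3}\Delta.$$
\end{lemma}

\begin{proof}
On $[0,b/2]$ we have $1/2\leq\varphi''\leq3/2$. So there is $s\in[0,2y]$ with $\varphi'(s)=y$. Put $\sigma^2:=\varphi''(s)$. Taylor's formula gives
$$s\sigma=y+O(y^2/\Delta),\qquad\varphi(s)-sy=-y^2/2+O(y^3/\Delta).$$
Under $\dint\PP_s:=e^{sX-\varphi(s)}\dint\PP$, the variable $Y:=(X-y)/\sigma$ has characteristic function $e^{-t^2/2+\rho(t)}$, where $|\rho(t)|\leq|t|^3/(2\Delta)\leq t^2/4$ for $|t|\leq\Delta/2$. By Esseen's smoothing inequality its distribution function differs from $\Phi$ by $O(1/\Delta)$, uniformly. With $\psi(a):=e^{a^2/2}(1-\Phi(a))$, integration by parts yields
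$$\PP(X\geq y)=e^{\varphi(s)-sy}\,\EE_s[e^{-s\sigma Y}{\bf1}(Y\geq0)]=e^{\varphi(s)-sy}\big(\psi(s\sigma)+O(1/\Delta)\big).$$
The claim follows because $\psi(a)\asymp1/(1+a)$ and $|(\log\psi)'(a)|\leq1$ for $a\geq0$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $Y,Y'$ be random variables depending on $\l$, with $\var Y'\asymp N$ and
$$\PP(Y\neq Y')+\|Y-Y'\|_2\leq e^{-c_2\Theta^2}$$
for a constant $c_2>0$. If the standardization $X'$ of $Y'$ satisfies \eqref{eq:cramer} for both signs and $0\leq y\leq c\,\Theta$, then so does the standardization $X$ of $Y$, with other constants.
\end{lemma}

\begin{proof}
By passing to complements, \eqref{eq:cramer} for $X'$ extends to $-1/2\leq y\leq0$. The means of $Y$ and $Y'$ differ by at most $e^{-c_2\Theta^2}$, and so do the standard deviations. Hence
$$|\PP(\pm X\geq y)-\PP(\pm X'\geq y')|\leq e^{-c_2\Theta^2}$$
for some $y'$ with $|y'-y|\leq(1+y)e^{-c_2\Theta^2}$. Moreover, $\PP(\pm X'\geq y')\geq e^{-C(1+y^2)}\geq e^{-c_2\Theta^2/2}$ if $y/\Theta$ is small enough. Since $\Theta$ is at least a positive power of $N$, both replacements cause a relative error $o(N^{-1/2})$.
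\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cramer}]
Proposition \ref{prop:cum} and Lemma \ref{lem:var} give $\var H\asymp N$. If $m=1$, Proposition \ref{prop:laplace}(a) allows us to apply Lemma \ref{lem:tilt} to $\pm X$ with $b=\Delta=c\sqrt N$. If $m\geq2$ and $f\geq0$, case (c) does the same for $-X$.

Now let $m\geq2$ and $u:=\Theta^2$. By \eqref{eq:key1} with $A=\{i\}$ we have $|H_i|\leq CR_i^{m(d+1)}$. So \eqref{eq:Rtail} gives
$$\PP(H\neq H^u)+\|H-H^u\|_2\leq CNe^{-cu}\leq e^{-c\Theta^2}.$$
In particular, $\var H^u\asymp N$. By case (b), Lemma \ref{lem:tilt} applies to the standardization of $\pm H^u$, with $\Delta=c\sqrt N$ and $b=c\sqrt N\,u/\Psi(u)\asymp\Theta$. Lemma \ref{lem:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
(i) Let $k$ be even and $2\leq n\leq k$. Proposition \ref{prop:cum}, the bound $(\Psi(n)/n)^2\leq C^n$ and \eqref{eq:Psi} give
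$$|\cum_n(H)|/n!\leq CN\,(C\Psi(k)/k)^{n-2}.$$
Now $\EE\bar H^k/k!$ is the coefficient of $w^k$ in $\exp(\sum_{n=2}^k\cum_n(H)w^n/n!)$. Hence $\EE\bar H^k\leq k!\,s^{-k}e^{CNs^2}$ for $0<s\leq ck/\Psi(k)$. The choice $s=\min\{\sqrt{k/N},ck/\Psi(k)\}$ yields
\begin{equation}\label{eq:mom}
\|\bar H\|_k\leq C\big(\sqrt{kN}+\Psi(k)\big).
\end{equation}
Let $k$ be the largest even integer below $c\min\{t^2/N,t\}$ if $m=1$, and below $cJ(t)$ if $m\geq2$. We may assume $k\geq2$, as the bound to be proved is otherwise trivial. For small $c$ the right side of \eqref{eq:mom} is at most $t/e$, so that $\PP(|\bar H|\geq t)\leq e^{-k}$.

This proves (i), except for face functionals with $m=1$ and $t\geq C_3N$, where $C_3$ is a constant as large as we please. In that case $|H|\leq Cf_0(\Pi_\l)$ and $|\EE H|\leq CN$. So $|\bar H|\geq t$ implies $f_0(\Pi_\l)\geq ct$, and then $T(I)\geq ct\log(t/N)$ by Lemma \ref{lem:key}. Lemma \ref{lem:cost} and Markov's inequality give the claim.

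(ii) Proposition \ref{prop:laplace}(a) or (c) gives $\log\EE e^{-s\bar H}\leq CNs^2$ for $0\leq s\leq c_1$. Since $H\geq0$, only $t\leq\EE H\leq CN$ matters. Apply Markov's inequality with $s=ct/N$.

(iii) For $\sqrt N\leq t\leq c\,\Theta\sqrt N$ the claim follows from Theorem \ref{thm:cramer}. For larger $t$ and $m\geq2$ it follows from Lemma \ref{lem:cyclic}. Let $m=1$ and $t\geq cN$. Since $\EE H\leq Ct$, it suffices to bound $\PP(H\geq Ct)$ from below.

For a face functional take $n=\lceil Ct\rceil\geq N$ disjoint caps of height $cn^{-2/(d-1)}$. Independently, each contains a point of $\eta$ with probability at least $c(N/n)^{(d+1)/(d-1)}$, and then it contains a vertex. Since $f_j\geq f_0/(j+1)$ for simplicial polytopes, the claim follows.

For a metric functional choose $h\leq1/2$ with $\l h^{(d+1)/2}=Ct$, which is possible for $t\leq c\l$. With probability at least $e^{-Ct}$, a fixed cap $\sC(p,h)$ contains no point of $\eta$, and $0$ is interior to $[\eta\cap\frac14K]$. For $x\in\sC(q,h')$, \eqref{eq:geo} gives
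$$1-\ell_p(x)=1-\ell_p(q)+(\ell_p-\ell_q)(q-x)+\ell_q(q-x)\leq C(\|p-q\|^2+h').$$
By \eqref{eq:tangent}, all flats with $x(E)=(1-h')q$ and $\|p-q\|^2,h'\leq ch$ then miss $\Pi_\l$. Thus $H\geq c\l h^{(d+1)/2}$ by \eqref{eq:dens}, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mdp}]
If $a_\l=o(\Theta)$, Theorem \ref{thm:cramer} gives $a_\l^{-2}\log\PP(\pm X\geq a_\l y)\to-y^2/2$ for every $y>0$. As $y^2/2$ is continuous and strictly increasing in $|y|$, this implies the MDP.

Otherwise $m\geq2$, and $a_\l\geq\delta\Theta$ along a sequence $\l\to\infty$, for some $\delta>0$. After a change of sign, $f$ is positive somewhere on $\partial K$. Fix $y\geq1$ and note that $N^{1/(2m)}\log N=\Theta^{2-1/m}$. For large $\l$ in the sequence, Lemma \ref{lem:cyclic} yields
$$-\log\PP(X\geq a_\l y)\leq C(ya_\l\sqrt N)^{1/m}\log N\leq C\delta^{-(2-1/m)}y^{1/m}a_\l^2.$$
For large $y$ this contradicts the upper bound of the MDP on $[y,\infty)$.
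\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
Put $Y[f]:=\bar H[f]/(a_\l\sigma_\infty\sqrt N)$. By Theorem \ref{thm:mdp} and \eqref{eq:CSY}, for admissible $f$ it satisfies the MDP with rate function $y^2/(2\int_{\SSd}f^2\,\dint\cH^{d-1})$. If $f$ is continuous and vanishes on $\SSd$, write $f=(f+\delta)-\delta$ and let $\delta\to0$. This shows that $Y[f]$ is exponentially equivalent to $0$.

Let $f^{(1)},\ldots,f^{(n)}$ be continuous and orthonormal in $L^2(\SSd)$. Every projection of $(Y[f^{(i)}])_{i\leq n}$ onto a unit vector satisfies the MDP with rate function $y^2/2$. This gives exponential tightness and, by covering compact sets with half-spaces, the upper bound with rate function $\|x\|^2/2$. For $x\neq0$, the half-space $\{\langle\cdot,x\rangle\geq\|x\|^2\}$ has exact rate $\|x\|^2/2$. Its part outside any open ball about $x$ has a strictly larger rate. This gives the lower bound at $x$, which is trivial at $x=0$.

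By linearity we obtain the MDP for all finite families of continuous functions. The Dawson--G\"artner theorem \cite[Section 4.6]{DZ} yields an MDP on the algebraic dual of the space of continuous functions, with rate function
$$\nu\mapsto\sup_f\Big(\nu(f)-\frac12\int_{\SSd}f^2\,\dint\cH^{d-1}\Big).$$
By the Riesz representation theorem this is the stated function, and it is infinite outside $\cM(\BBd)$. The MDP therefore restricts to $\cM(\BBd)$, see \cite[Lemma 4.1.5]{DZ}.
\end{proof}

\begin{remark}
For $f\equiv1$, the function $\Psi(k)$ in Proposition \ref{prop:cum} cannot be replaced by one that is $o(\Psi(k))$ in any of the following cases.
\begin{itemize}
\item If $m\geq2$, the proof of \eqref{eq:mom} would give $\|\bar H\|_k=o(\Psi(k))$ for fixed $\l$. But Lemma \ref{lem:cyclic} with $t=\Psi(k)$ gives $\|\bar H\|_k\geq c\Psi(k)$ for large $k$.
\item For a metric functional we would get $\log\EE e^{sH}\leq C_sN$ for every $s>0$. For large $s$ this contradicts Theorem \ref{thm:conc}(iii) at $t=c\l$.
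\item For the vertex number, $\EE e^{zH}$ would have no complex zero. But the argument for \eqref{eq:convpos} gives $\PP(H\geq n)\leq(C\l n^{-1-1/d})^n$. So $\EE w^H$ is a non-constant entire function of order less than one, and it has a zero. This zero is not $0$, since $\PP(H=0)>0$.
\end{itemize}
The remaining face numbers occur only for $d\leq3$. They are affine functions of the vertex number whenever $\Pi_\l$ has interior points.
\end{remark}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:app}
The motion invariant measure $\vartheta$ on $(d-j)$-dimensional flats satisfies \eqref{eq:dens}.
\end{lemma}

\begin{proof}
Up to a constant, $\vartheta$ is obtained by choosing a uniformly distributed $j$-dimensional linear subspace $L$, then $y\in L$ according to Lebesgue measure, and putting $E=y+L^\perp$. The flat meets $K$ exactly if $y$ lies in the orthogonal projection $K|L$.

The support function $h_K$ is of class $C^2$ away from $0$, and its Hessian at $u\in\SSd$ is uniformly positive definite on $u^\perp$ \cite[Section 2.5]{Schn}. The point of $\partial K$ with outer normal $u$ is $q(u):=\nabla h_K(u)$. The support function of $K|L$ is the restriction of $h_K$ to $L$. So
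$$(u,s)\mapsto y=s\,(q(u)|L)$$
maps $(\SSd\cap L)\times(0,1]$ bijectively onto $(K|L)\setminus\{0\}$, with Jacobian
$$s^{j-1}h_K(u)\det\big(\nabla^2h_K(u)|_{L\cap u^\perp}\big)\asymp s^{j-1}.$$
The flat $y+L^\perp$ passes through $sq(u)$ and is orthogonal to $u$, so that $x(E)=sq(u)$. The average over $L$ of the spherical measure on $\SSd\cap L$ is rotation invariant, hence a multiple of the spherical measure on $\SSd$. Finally, $q:\SSd\to\partial K$ is a diffeomorphism.
\end{proof}

\end{document}
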